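# Tensor ideals of the Temperley–Lieb category over an arbitrary commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodman and Wenzl classified the tensor ideals of the Temperley–Lieb category over ℂ, and their theorem has since been extended to all fields. We classify the tensor ideals over every commutative ring and for every loop value. They correspond to ascending chains of ideals of the ring that satisfy one cyclotomic condition at each step. We give explicit generators and a single basis adapted to all tensor ideals at once. We also treat the even and shaded categories with two loop parameters, determine products and prime ideals, and prove a Hilbert basis theorem.

## 1. Introduction

Let $R$ be a commutative ring and $\delta\in R$. The category $\mathrm{TL}(R,\delta)$ has objects $0,1,2,\dots$. The module $\mathrm{Hom}(m,n)$ is free on the crossingless diagrams from $m$ points to $n$ points, and a closed loop has value $\delta$. A *tensor ideal* is a family of submodules $J(m,n)\subseteq \mathrm{Hom}(m,n)$ closed under composition and tensor product, on either side, with arbitrary morphisms.

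### Previous results

Goodman and Wenzl [GW] proved that over ℂ there is no non-zero proper tensor ideal for generic $\delta$, and exactly one for $\delta=2\cos(\pi/\ell)$. Coulembier [C] reproved this and classified the tensor ideals of $\mathrm{SL}_2$-tilting modules in characteristic $p$. Sutton, Tubbenhauer, Wedrich and Zhu [STWZ] treated mixed characteristic; see also [D]. Martin, Senécal and Spencer [MSS] determined the submodules of all cell modules over any field. So over a field the answer is known: the tensor ideals form a chain.

Over more general rings, the results I know concern particular ideals or generators.

- Heidersdorf and Wenzl [HW] studied generalized negligible ideals, defined by requiring all traces to lie in a given ideal of a local ring.
- Hazi [H] determined when a two-coloured Jones–Wenzl projector exists, and when it is rotatable, over any commutative ring.
- Argunov [A] found the Smith form over $\mathbb Z[\delta]$ of the trace pairing, and of its two-variable version, proving conjectures of Miller and Stanton [MS]. This determines the module structure of the generalized negligible ideals.

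### New results

For $d\ge2$ put
$$\Theta_d=\prod_{1\le k<d,\ \gcd(k,d)=1}\bigl(\delta-2\cos(\pi k/d)\bigr)\in\mathbb Z[\delta].$$
Thus $\Theta_2=\delta$, $\Theta_3=\delta^2-1$ and $\Theta_4=\delta^2-2$. Call a sequence $K=(K_0,K_1,\dots)$ of ideals of $R$ an *admissible chain* if
$$\Theta_{n+1}K_n\subseteq K_{n-1}\subseteq K_n\qquad\text{for all }n\ge1 .$$
For a tensor ideal $J$, let $K_n(J)\subseteq R$ be the set of coefficients of the identity diagram in elements of $J(n,n)$.

**Theorem A.** *Let $R$ be any commutative ring and $\delta\in R$.*

1. *The map $J\mapsto(K_n(J))_{n\ge0}$ is an isomorphism from the poset of tensor ideals of $\mathrm{TL}(R,\delta)$ onto the poset of admissible chains.*
2. *$J$ is generated by the sets $K_n(J)\,u_n$, where $u_n\in\mathrm{Hom}(0,2n)$ is given by the explicit formula (3) below.*
3. *Each $\mathrm{Hom}(m,n)$ has a basis $(b_D)$, defined over $\mathbb Z[\delta]$ and indexed by the Dyck paths with $m+n$ steps, such that for every $R$ and every $J$,*
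$$J(m,n)=\bigoplus_D K_{\operatorname{ht}D}(J)\,b_D .$$
*Here $\operatorname{ht}D$ is the maximum height of $D$. In particular, $\mathrm{Hom}(m,n)/J(m,n)\cong\bigoplus_D R/K_{\operatorname{ht}D}(J)$.*

The proof works with two loop parameters $x,y\in R$. Colour the regions of each diagram alternately white and shaded. Give a loop the value $x$ if the region just outside it is white, and $y$ otherwise. This defines the *shaded*, or two-coloured, Temperley–Lieb 2-category. Its ideals are the families of submodules closed under vertical and horizontal composition with arbitrary diagrams.

The diagrams with white leftmost region and with even source and target form a monoidal category $\mathrm{TL}^{ev}(R;x,y)$. For $y=1$ this is the category of noncrossing partitions.

In this setting put
$$\Theta_2=x,\qquad \Theta_d=\prod_{1\le k<d/2,\ \gcd(k,d)=1}\bigl(xy-4\cos^2(\pi k/d)\bigr)\quad(d\ge3),$$
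and define admissible chains as before. For $x=y=\delta$ the two definitions agree.

**Theorem B.** *Let $R$ be any commutative ring and $x,y\in R$.*

1. *The poset of tensor ideals of $\mathrm{TL}^{ev}(R;x,y)$ is isomorphic to the poset of admissible chains.*
2. *The poset of ideals of the shaded 2-category is isomorphic to the poset of pairs $(K,K_0^\bullet)$, where $K$ is an admissible chain and $K_0^\bullet$ is an ideal with $yK_1\subseteq K_0^\bullet\subseteq K_1$.*

Write
$$L_n=\Theta_2\Theta_3\cdots\Theta_{n+1},\qquad L_{m/n}=\Theta_{n+2}\Theta_{n+3}\cdots\Theta_{m+1}.$$
Empty products are $1$, so $L_0=1$ and $L_{m/n}=1$ for $m\le n$.

The product $JJ'$ is the tensor ideal generated by all $f\otimes g$ with $f\in J$ and $g\in J'$. A proper tensor ideal $J$ is *prime* if $f\otimes g\in J$ implies $f\in J$ or $g\in J$.

**Corollary C.** *The following hold in $\mathrm{TL}(R,\delta)$.*

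1. *Sums and intersections of tensor ideals are computed termwise on chains, and*
$$K_n(JJ')=\sum_{m\ge n}L_{m/n}\,K_m(J)K_m(J').$$
2. *The prime tensor ideals are in bijection with $\operatorname{Spec}R\ \sqcup\ \bigsqcup_{d\ge2}\operatorname{Spec}(R/\Theta_dR)$.*
3. *Every tensor ideal is finitely generated if and only if $R$ is noetherian.*

To my knowledge Theorem A and Corollary C are new for general rings, already for $\mathbb Z$ and $\mathbb Z[\delta]$, and so is Theorem B. The classification over fields and the Smith form are recovered in Section 6. Neither is used in the proofs.

### Method and credit

The reduction of tensor ideals to submodules of $\mathrm{Hom}(0,-)$ is due to André–Kahn [AK] and Coulembier [C]. The elements $u_n$ are a two-parameter form of the hook-length expression that Graham and Lehrer [GL] found for the Jones–Wenzl projector at a root of unity. The polynomials $\Theta_d$ and the ideals generated by quantum binomial coefficients are studied in [H, §3]. Proposition 4.2 is close in content to Argunov's theorem, whose proof also uses a unitriangular change of basis organized by Dyck height.

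The main new step is the Gröbner-type Lemma 2.2, which controls the leading coefficients of an arbitrary ideal.

## 2. Leading coefficients

In Sections 2–4 we use two parameters, and the leftmost region of every diagram is white.

Put $M_n=\mathrm{Hom}(0,2n)$. A *submodule* $S\subseteq M$ is a family of $R$-submodules $S_n\subseteq M_n$ stable under composition with all morphisms $2n\to2n'$.

The module $M_n$ has as basis the set $\mathcal D_n$ of noncrossing matchings of $1,\dots,2n$. Write $f_D$ for the coefficient of $D$ in $f$. We identify a matching with its Dyck word, which has $+$ at left endpoints and $-$ at right endpoints. Let $h_D(j)$ be the sum of the first $j$ signs, and put $\operatorname{ht}D=\max_jh_D(j)$.

Order words of the same length by $D\le E$ if $h_D\le h_E$ pointwise. The *rainbow* $\rho_n=+^n-^n$ is the largest element of $\mathcal D_n$. Every other element contains a *valley* $-+$.

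For a submodule $S$ define the ideals
$$K_n(S)=\{f_{\rho_n}:f\in S_n\}.$$

For $1\le i<2n$, let $\operatorname{cup}_i:M_{n-1}\to M_n$ insert the arc $(i,i+1)$, and let $\operatorname{cap}_i:M_n\to M_{n-1}$ join the points $i$ and $i+1$. For a diagram $E$, the element $\operatorname{cap}_iE$ is a scalar times a diagram, which we denote $E/i$. The scalar is $1$ unless $(i,i+1)$ is an arc of $E$. In that case it is $x$ for odd $i$ and $y$ for even $i$.

Fix $C\in\mathcal D_{n-1}$ and $i$. Insert two new points into the gap after the first $i-1$ points of $C$, and renumber so that the new points are $i,i+1$. Let $\Omega$ be the region of $C$ adjacent to this gap. Let $C^{(i)}$ be the word obtained by inserting $-+$ in the gap. It is a Dyck word exactly when $h_C(i-1)>0$.

**Lemma 2.1.** *The diagrams $E$ with $E/i=C$ are the following.*

- *Type 0: the diagram $\operatorname{cup}_iC$.*
- *Type L: replace an arc $(p,q)$ bordering $\Omega$, with $q<i$, by $(p,i+1)$ and $(q,i)$.*
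- *Type R: replace an arc $(p,q)$ bordering $\Omega$, with $p>i+1$, by $(i,q)$ and $(i+1,p)$.*
- *Type V, present exactly when $h_C(i-1)>0$: replace the innermost arc $(p,q)$ enclosing the gap by $(p,i)$ and $(i+1,q)$.*

*Consequently, if $h_C(i-1)>0$, there are $c_E\in\{0,1,x,y\}$ such that for all $f\in M_n$,*
$$(\operatorname{cap}_if)_C=f_{C^{(i)}}+\sum_{E>C^{(i)}}c_Ef_E. \tag{1}$$

*Proof.* If $(i,i+1)$ is not an arc of $E$, the cap merges the arcs at $i$ and $i+1$ into one arc of $C$ bordering $\Omega$. Conversely, each arc bordering $\Omega$ can be cut and attached to the new points in exactly one planar way. This gives the list.

Type V has word $C^{(i)}$. Each other type is obtained from the word $C^{(i)}$ by changing one $-$ to $+$ and a later $+$ to $-$. The positions changed are $i,i+1$ for type 0, $q,i+1$ for type L, and $i,p$ for type R. Such a change strictly increases the word. ∎

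**Lemma 2.2.** *Let $S$ be a submodule, $f\in S_n$ and $D\in\mathcal D_n$. If $f_E=0$ for all $E>D$, then $f_D\in K_{\operatorname{ht}D}(S)$.*

*Proof.* Use induction on $n$. If $D=\rho_n$, the claim is the definition of $K_n(S)$.

Otherwise $D$ has a valley, so $D=C^{(i)}$ for some $C\in\mathcal D_{n-1}$ with $h_C(i-1)>0$. Deleting a valley does not change the maximum height, so $\operatorname{ht}C=\operatorname{ht}D$. By (1), $(\operatorname{cap}_if)_C=f_D$.

If $B>C$, then $h_B(i-1)>0$ and $B^{(i)}>D$. Hence (1) gives $(\operatorname{cap}_if)_B=0$. Now apply the induction hypothesis to $\operatorname{cap}_if\in S_{n-1}$ and $C$. ∎

Lemma 2.2 shortens a path by deleting valleys. To go back, we insert peaks $+-$.

A Dyck word that is not a rainbow has at least two peaks. Delete the leftmost peak other than the first highest one. This preserves the height, and repeating it reduces $D$ to $\rho_h$, where $h=\operatorname{ht}D$. Reversing these steps gives a composite $g_D$ of maps $\operatorname{cup}_i$ with $g_D\rho_h=D$. Each $\operatorname{cup}_i$ is strictly order preserving on diagrams, so
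$$g_Df=f_{\rho_h}D+(\text{a combination of diagrams}<D)\qquad\text{for }f\in M_h. \tag{2}$$
Similarly, $\operatorname{cup}_{n+1}\rho_n=\rho_{n+1}$ shows that $K_n(S)\subseteq K_{n+1}(S)$.

**Lemma 2.3.** *Let $S,S'$ be submodules.*

1. *Suppose a subgroup $X\subseteq S_n$ contains an element of the form $cD+(\text{lower diagrams})$ for every $D\in\mathcal D_n$ and every $c\in K_{\operatorname{ht}D}(S)$. Then $X=S_n$.*
2. *$S\subseteq S'$ if and only if $K_n(S)\subseteq K_n(S')$ for all $n$.*

*Proof.* (1) Refine the order on $\mathcal D_n$ to a total order. Let $D$ be the largest diagram occurring in a non-zero $f\in S_n$. By Lemma 2.2, $f_D\in K_{\operatorname{ht}D}(S)$. Subtract the corresponding element of $X$ and use induction on $D$.

(2) Necessity is clear. Conversely, the hypothesis gives
$$K_n(S+S')=K_n(S)+K_n(S')=K_n(S').$$
By formula (2), part (1) applies to the submodule $S+S'$ with $X=S'_n$. So $S+S'=S'$. ∎

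Thus a submodule is determined by its chain. It remains to find which chains occur.

## 3. The hook elements

Let $A=\mathbb Z[x,y]$ be the polynomial ring. Put $[n]=(t^n-t^{-n})/(t-t^{-1})$, and embed $A$ in $\mathbb Q(t,v)$ by
$$x=-v[2],\qquad y=-v^{-1}[2].$$
Then $xy=t^2+t^{-2}+2$.

Let $\Phi_d$ be the $d$-th cyclotomic polynomial. Pairing its complex conjugate roots gives $\Theta_d=t^{-\varphi(d)}\Phi_d(t^2)$ for $d\ge3$. In particular $\Theta_d\in\mathbb Z[xy]$ for $d\ge3$. We also have $[n]=\prod_{1<d\mid n}t^{-\varphi(d)}\Phi_d(t^2)$.

For $0<j<N$ put
$$e_d=\lfloor N/d\rfloor-\lfloor j/d\rfloor-\lfloor (N-j)/d\rfloor\in\{0,1\},$$
and define
$$\beta_{N,j}=\prod_{d=2}^N\Theta_d^{e_d}=(-v)^{e_2}\frac{[N]!}{[j]!\,[N-j]!}\in A.$$

**Lemma 3.1.**

1. *The elements $\beta_{N,j}$ with $0<j<N$ generate the ideal $\Theta_NA$.*
2. *If $a+b=n-1$, then $L_{n/\max(a,b)}$ divides $\beta_{n+1,a+1}$.*

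*Proof.* We have $e_d=1$ whenever $\max(j,N-j)<d\le N$. This proves (2), and shows that $\Theta_N$ divides each $\beta_{N,j}$.

For (1), let $\mathfrak m$ be a maximal ideal of $A$. It suffices to find $j$ with $\beta_{N,j}/\Theta_N\notin\mathfrak m$. The field $A/\mathfrak m$ is finite, say of characteristic $p$. In its algebraic closure choose $\tau$ with $\tau+\tau^{-1}+2=xy$.

If $\Theta_d\in\mathfrak m$, then $\Phi_d(\tau)=0$. This includes $d=2$, since $x=0$ forces $\tau=-1$. Hence $d$ is the multiplicative order of $\tau$ times a power of $p$. So the set $Z=\{d\ge2:\Theta_d\in\mathfrak m\}$ is totally ordered by divisibility.

Let $j$ be the largest element of $Z\cup\{1\}$ less than $N$. Every $d\in Z$ with $d<N$ divides $j$, and therefore has $e_d=0$. This $j$ works. ∎

The *size* of an arc $\alpha=(p,q)$ is $|\alpha|=(q-p+1)/2$. Let $\sigma(D)$ be the number of arcs of $D$ with odd left endpoint. Define
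$$\omega(D)=\frac{v^{-\sigma(D)}}{\prod_{\alpha\in D}[\,|\alpha|\,]},\qquad u_n=v^{\lfloor (n+1)/2\rfloor}\,[n]!\sum_{D\in\mathcal D_n}\omega(D)\,D. \tag{3}$$
The coefficient of $\rho_n$ in $u_n$ is $1$. For example, $u_0=1$, $u_1=\rho_1$ and $u_2=\rho_2-y\,\rho_1\otimes\rho_1$. The one-parameter case is $v=-1$, $[2]=\delta$.

**Proposition 3.2.** *The coefficients of $u_n$ lie in $A$. For even $i$ we have $\operatorname{cap}_iu_n=0$, and for $a+b=n-1$,*
$$\operatorname{cap}_{2a+1}u_n=\pm\beta_{n+1,a+1}\;u_a\otimes u_b. \tag{4}$$
*In particular, $(\operatorname{cap}_iu_n)_C=0$ whenever $h_C(i-1)>0$.*

*Proof.* Put $w_n=\sum_D\omega(D)D$. We compute $(\operatorname{cap}_iw_n)_C$ using Lemma 2.1.

List the arcs bordering $\Omega$ that lie to the left of the gap, nearest first. Let their sizes be $a_1,\dots,a_r$, and put $s_0=0$, $s_k=a_1+\dots+a_k$ and $a=s_r$. Let $b$ be the corresponding total on the right.

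Let $\epsilon=0$ for odd $i$ and $\epsilon=1$ for even $i$. With sizes measured in $C$ before the new points are inserted, put
$$W=v^{-\sigma(C)-\epsilon}\prod_{\alpha\text{ not enclosing the gap}}\frac1{[\,|\alpha|\,]}\ \prod_{\alpha\text{ enclosing the gap}}\frac1{[\,|\alpha|+1\,]}.$$

For type 0 we have $\sigma(E)=\sigma(C)+1-\epsilon$, and the loop has value $-[2]v^{1-2\epsilon}$. So its contribution is $-[2]W$. For every other type, inspection of the left endpoints gives $\sigma(E)=\sigma(C)+\epsilon$.

The $k$-th diagram of type L replaces an arc of size $a_k$ by arcs of sizes $s_{k-1}+1$ and $s_k+1$. It contributes
$$W\frac{[a_k]}{[s_{k-1}+1][s_k+1]}=W\left(\frac{[s_k]}{[s_k+1]}-\frac{[s_{k-1}]}{[s_{k-1}+1]}\right).$$
These terms sum to $W[a]/[a+1]$. Likewise, type R contributes $W[b]/[b+1]$. So types 0, L and R together give
$$W\left(\frac{[a]}{[a+1]}+\frac{[b]}{[b+1]}-[2]\right)=-W\frac{[a+b+2]}{[a+1][b+1]}. \tag{5}$$

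Suppose $h_C(i-1)>0$, which always holds for even $i$. The innermost enclosing arc has size $a+b+1$, so it supplies the factor $1/[a+b+2]$ to $W$. Type V replaces it by arcs of sizes $a+1$ and $b+1$. Its contribution therefore cancels (5).

Suppose $h_C(i-1)=0$. Then $i=2a+1$ and $a+b=n-1$. Moreover $C=C_1\otimes C_2$ with $C_1\in\mathcal D_a$ and $C_2\in\mathcal D_b$, and $W=\omega(C_1)\omega(C_2)$. Hence
$$\operatorname{cap}_{2a+1}w_n=-\frac{[n+1]}{[a+1][b+1]}\,w_a\otimes w_b.$$
Inserting the normalizing factors from (3) gives (4).

Finally we prove integrality. Every $D\ne\rho_n$ has the form $C^{(i)}$ with $h_C(i-1)>0$. Since $(\operatorname{cap}_iu_n)_C=0$, formula (1) expresses $(u_n)_D$ as an $A$-linear combination of the coefficients $(u_n)_E$ with $E>D$. Downward induction from $(u_n)_{\rho_n}=1$ finishes the proof. ∎

We may therefore specialize $u_n$ and Proposition 3.2 to any $(R;x,y)$. Define
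$$b_D=g_D\,u_{\operatorname{ht}D}.$$
By (2), $b_D=D+(\text{lower diagrams})$. So the $b_D$ with $D\in\mathcal D_n$ form a basis of $M_n$ over every ring.

## 4. Classification of submodules

**Proposition 4.1.** *For every submodule $S$, the chain $K(S)$ is admissible.*

*Proof.* We know that the chain is ascending. Fix $n\ge1$. Replacing $R$ by $R/K_{n-1}(S)$ and $S$ by its image, we may assume $K_{n-1}(S)=0$. Then $S_{n-1}=0$ by Lemma 2.2.

Let $f\in S_n$ and $c=f_{\rho_n}$. We must show that $\Theta_{n+1}c=0$. Every cap kills $f$, because $S_{n-1}=0$.

The element $f'=f-cu_n$ has rainbow coefficient zero. By Proposition 3.2, $(\operatorname{cap}_if')_C=0$ whenever $h_C(i-1)>0$. Formula (1) and downward induction give $f'=0$.

So every cap kills $cu_n$. Taking the coefficient of $\rho_a\otimes\rho_b$ in (4) gives $c\beta_{n+1,a+1}=0$ for $0\le a<n$. By Lemma 3.1(1), $c\,\Theta_{n+1}=0$. ∎

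To realize every admissible chain, we first work over $A$. For $m\ge0$ define a submodule $P^{(m)}$ by
$$P^{(m)}_n=\{f\in M_n:\ gf\in L_mA\text{ for all }g\in\mathrm{Hom}(2n,0)\}.$$

**Proposition 4.2.** *Over $A$ we have $P^{(m)}_n=\bigoplus_{D\in\mathcal D_n}A\,L_{m/\operatorname{ht}D}\,b_D$. In particular $b_D\in P^{(\operatorname{ht}D)}$.*

*Proof.* We first show by induction that $u_m\in P^{(m)}$. This is clear for $m=0$. For $m\ge1$, every diagram $g:2m\to0$ factors as $g'\circ\operatorname{cap}_i$. By Proposition 3.2, $gu_m$ is zero or equals
$$\pm\beta_{m+1,a+1}\,g'(u_a\otimes u_b),\qquad a+b=m-1.$$
Now
$$u_a\otimes u_b=(1_{2a}\otimes u_b)\circ u_a=(u_a\otimes1_{2b})\circ u_b,$$
so this element lies in $P^{(\max(a,b))}$ by induction. Lemma 3.1(2) then gives $gu_m\in L_mA$.

It follows that $b_D\in P^{(\operatorname{ht}D)}$. Since $L_m$ divides $L_{m/h}L_h$ for every $h$, we obtain the inclusion $\supseteq$.

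By Proposition 4.1,
$$L_hK_h(P^{(m)})\subseteq K_0(P^{(m)})=L_mA.$$
As $A$ is a domain, $K_h(P^{(m)})\subseteq L_{m/h}A$ for $h\le m$. This inclusion is trivial for $h>m$. Lemma 2.3(1) now gives the asserted equality. ∎

**Theorem 4.3.** *Over any $(R;x,y)$, the map $S\mapsto K(S)$ is an isomorphism from the poset of submodules of $M$ onto the poset of admissible chains. Its inverse is given by*
$$S(K)_n=\bigoplus_{D\in\mathcal D_n}K_{\operatorname{ht}D}\,b_D .$$

*Proof.* Let $K$ be admissible. Then
$$L_{h/h'}K_h\subseteq K_{h'}\qquad\text{for all }h,h'. \tag{6}$$
Let $g:2n\to2n'$ be a diagram. Over $A$ we have $gb_D\in P^{(\operatorname{ht}D)}$, so Proposition 4.2 gives
$$gb_D=\sum_E a_E\,L_{\operatorname{ht}D/\operatorname{ht}E}\,b_E\qquad(a_E\in A).$$
Specialize this identity to $R$. By (6), it shows that $S(K)$ is a submodule.

Among the $b_D$ with $D\in\mathcal D_n$, only $b_{\rho_n}=u_n$ involves $\rho_n$, and it does so with coefficient $1$. Hence $K_n(S(K))=K_n$. Proposition 4.1 and Lemma 2.3(2) complete the proof. ∎

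## 5. From submodules to ideals

Let $M^\bullet$ be the analogue of $M$ with shaded leftmost region. Everything above applies to it with $x$ and $y$ exchanged. Write $b_D^\bullet$, $L_m^\bullet$ and $P^{\bullet(m)}$ for the resulting objects. Only $\Theta_2$ changes under this exchange.

For $n\ge1$, let $\operatorname{rot}$ relabel the points of a matching by $j\mapsto j+1 \pmod{2n}$. It gives linear bijections $M_n\to M_n^\bullet$ and $M_n^\bullet\to M_n$.

**Lemma 5.1.** *If $K$ is admissible and $n\ge1$, then $\operatorname{rot}(S(K)_n)=\bigoplus_DK_{\operatorname{ht}D}\,b_D^\bullet$.*

*Proof.* Work first over $A$. Close a matching by a diagram $g:2n\to0$, and view the resulting loops on the sphere. Suppose there are $s$ shaded and $w$ white regions. Each region other than the outer one lies immediately inside exactly one loop, so the value is $x^sy^{w-1}$.

Rotating both diagrams gives the same loops on the sphere, now with a shaded outer region. The value becomes $x^{s-1}y^w$. Thus, for all $f\in M_n$,
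$$x\cdot(\operatorname{rot}g)(\operatorname{rot}f)=y\cdot gf .$$
Since $xL_m^\bullet=yL_m$ for $m\ge1$, rotation maps $P^{(m)}_n$ onto $P^{\bullet(m)}_n$ for $m\ge1$.

All paths in $\mathcal D_n$ have height at least $1$, and $L_{h/h'}$ does not involve $\Theta_2$ when $h'\ge1$. So Proposition 4.2 gives
$$\operatorname{rot}b_D\in\sum_EA\,L_{\operatorname{ht}D/\operatorname{ht}E}\,b^\bullet_E,\qquad \operatorname{rot}^{-1}b^\bullet_D\in\sum_EA\,L_{\operatorname{ht}D/\operatorname{ht}E}\,b_E .$$
Specialize to $R$ and use (6). ∎

**Proof of Theorems A and B.** For $f:m\to n$, bend the inputs round to the right to obtain
$$\hat f=(f\otimes1_m)\circ\rho_m\in\mathrm{Hom}(0,n+m).$$
This is a bijection on diagrams, and its inverse also uses only tensor product and composition. So in each of our categories an ideal contains $f$ if and only if it contains $\hat f$. An ideal is therefore determined by its morphisms with source $0$.

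Let $g^\vee$ denote $g$ rotated through $180^\circ$. For $z$ in $M_N$ or $M_N^\bullet$, let $e(z)$ be $z$ enclosed in one further arc. Planar isotopy gives
$$\widehat{gf}=(g\otimes1)\hat f,\quad \widehat{fg}=(1\otimes g^\vee)\hat f,\quad \widehat{f\otimes1_1}=\operatorname{cup}_{n+1}\hat f,\quad \widehat{1_1\otimes f}=e(\hat f).$$
It also gives
$$e(z)=\operatorname{rot}(z\otimes\rho_1),\qquad \operatorname{rot}z=\operatorname{cap}_{2N+1}e(z)\quad(N\ge1\text{ in the second formula}).$$
Consequently, ideals of the shaded 2-category correspond exactly to pairs of submodules $S\subseteq M$ and $S^\bullet\subseteq M^\bullet$ such that $\operatorname{rot}S_n\subseteq S_n^\bullet$ and $\operatorname{rot}S_n^\bullet\subseteq S_n$ for all $n\ge1$.

By Theorem 4.3, Lemma 5.1 and their colour-exchanged versions, this condition says that $K_n(S)=K_n(S^\bullet)$ for all $n\ge1$. The remaining datum is $K_0^\bullet=K_0(S^\bullet)$, subject only to $yK_1\subseteq K_0^\bullet\subseteq K_1$. This proves Theorem B(2).

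A tensor ideal of $\mathrm{TL}^{ev}$ is determined by the submodule of $M$ that it defines. Every $S(K)$ arises in this way: restrict the shaded ideal corresponding to $K$ and $K_0^\bullet=K_1$. This proves Theorem B(1).

For $x=y=\delta$, the same identities show that tensor ideals of $\mathrm{TL}(R,\delta)$ correspond to rotation-invariant submodules of $M$. Here $b^\bullet_D=b_D$, so every submodule is rotation invariant by Lemma 5.1. Since $\widehat{1_n}=\rho_n$, the two definitions of $K_n$ agree. Theorem 4.3 now gives Theorem A(1), and also A(3) after unbending the $b_D$. Finally, A(2) follows from $b_D=g_Du_{\operatorname{ht}D}$. ∎

## 6. Consequences

Write $J(K)$ for the tensor ideal of $\mathrm{TL}(R,\delta)$ with chain $K$.

### Proof of Corollary C

**(1)** The statements about sums and intersections follow from the common basis in Theorem A(3).

Let $K,K'$ be the chains of $J,J'$, and put $H_n=\sum_{m\ge n}L_{m/n}K_mK'_m$. This chain is admissible.

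Let $c\in K_{\operatorname{ht}D}$ and $c'\in K'_{\operatorname{ht}E}$, and let $m$ be the larger of the two heights. Then $cc'\in H_m$, so one of $cc'b_D$ and $cc'b_E$ lies in $J(H)$. Hence $cb_D\otimes c'b_E\in J(H)$. By Theorem A(3), this proves $JJ'\subseteq J(H)$.

Conversely, let $f\in J(m,m)$ and $g\in J'(m,m)$. Joining the middle $2m$ points of $\hat f\otimes\hat g$ by nested caps gives $\widehat{fg}$, so $fg\in JJ'$. The identity coefficient is multiplicative on $\mathrm{End}(m)$, so $K_mK_m'\subseteq K_m(JJ')$. By (6), $H_n\subseteq K_n(JJ')$.

**(2)** Let $J=J(K)$ be prime. Then $\mathfrak p=K_0$ is a prime ideal of $R=\mathrm{End}(0)$. If $c\in K_n\setminus\mathfrak p$, then $c\otimes u_n\in J$ forces $u_n\in J$, so $K_n=R$. Therefore, for some $d\in\{2,3,\dots,\infty\}$,
$$K_n=\mathfrak p\ \text{ for }n<d-1,\qquad K_n=R\ \text{ for }n\ge d-1 .$$
Such a chain is admissible exactly when $d=\infty$ or $\Theta_d\in\mathfrak p$.

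Conversely, let $J$ have a chain of this form. Passing to $R/\mathfrak p$, assume that $R$ is a domain and $\mathfrak p=0$. Let $f,g\notin J$. If $f$ has source $m$, then
$$\operatorname{rot}^m\bigl(\widehat{f\otimes g}\bigr)=\operatorname{rot}^m(\hat f)\otimes\hat g,$$
so we may assume $f,g\in M$.

The elements $b_D$ with $\operatorname{ht}D\ge d-1$ lie in $J$. Subtracting multiples of them, we may assume that $f$ and $g$ are non-zero combinations of diagrams of height less than $d-1$. The same is then true of $f\otimes g$, because $R$ is a domain. By Lemma 2.2, $f\otimes g\notin J$.

**(3)** Suppose $R$ is noetherian. The chain of $J$ is constant from some index $N$ on. For each $n\le N$ take the elements $cu_n$, where $c$ runs through a finite generating set of $K_n(J)$. These finitely many elements generate a tensor ideal with the same chain as $J$, so they generate $J$.

Conversely, finite generation implies the ascending chain condition on tensor ideals. The constant chains embed the poset of ideals of $R$ in the poset of tensor ideals, so $R$ is noetherian. ∎

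### Examples

**Fields.** The non-zero proper tensor ideals correspond to the integers $d\ge2$ with $\Theta_d=0$, and the ideal for $d$ is generated by $u_{d-1}$. The condition is $\Phi_d(\tau)=0$, where $\tau+\tau^{-1}+2=\delta^2$. If $\ell$ is the least such $d$, the full set is $\{\ell\}$ in characteristic $0$ and $\{\ell,\ell p,\ell p^2,\dots\}$ in characteristic $p$. This recovers the classifications in [GW, C, STWZ]. By Theorem B(1), the same list holds for the even subcategory, which [GW] treats for odd $\ell$.

**Thickened roots of unity.** Let $R=\mathbb C[\delta]/(\delta-2\cos(\pi/\ell))^r$ with $\ell\ge2$ and $r\ge1$. Then $\Theta_\ell$ generates the maximal ideal and all other $\Theta_d$ are units. There are exactly $2r+1$ tensor ideals, including the two trivial ones. The case $r=1$ is the root-of-unity statement of [GW].

**The integers.** Let $R=\mathbb Z$ and $\delta=2$. Then $\Theta_d=p$ if $d$ is a power of a prime $p$, and $\Theta_d=1$ otherwise. The non-zero tensor ideals correspond bijectively to pairs $(k,\Sigma)$, where $k$ is a positive integer and $\Sigma$ is a finite set of prime powers greater than $1$. The chain is
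$$K_n=\Bigl(k\prod_{d\in\Sigma,\ d>n+1}\Theta_d\Bigr)\mathbb Z.$$

**Generalized negligible ideals and the Smith form.** Return to two parameters. For an ideal $I\subseteq R$, put
$$N(I)_n=\{f\in M_n:\ gf\in I\text{ for all }g:2n\to0\}.$$
This is the largest submodule with $K_0\subseteq I$. Its chain is therefore the largest admissible chain with that property, namely $K_h=(I:L_h)$.

Over $A$, consider the square matrix $G=(gb_D/L_{\operatorname{ht}D})$, indexed by the diagrams $g:2n\to0$ and by $D\in\mathcal D_n$. Its entries lie in $A$. Let $\mathfrak m$ be a maximal ideal, and suppose that a vector $(c_D)$ is killed by $G$ modulo $\mathfrak m$. Then
$$\sum_Dc_DL_{n/\operatorname{ht}D}\,b_D\in N(L_n\mathfrak m).$$
Theorem 4.3 gives $c_DL_n\in L_n\mathfrak m$, so every $c_D$ lies in $\mathfrak m$. Hence $G$ is invertible over $A$, and the Gram matrix $(gD)$ has Smith form $\operatorname{diag}(L_{\operatorname{ht}D})$. This recovers the Smith form found by Argunov [A].
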